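# On the exact condition for local stabilities of $p$-Kähler structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a spectral argument on the Bott–Chern complex, we find the necessary and sufficient condition for all $p$-Kähler forms to extend along a small differentiable deformation. It holds under a hypothesis on the central fiber that is strictly weaker than the $(p,p+1)$-th mild $\partial\bar\partial$-lemma. Twistor spaces show that some hypothesis is needed even for $p=2$ in arbitrarily large dimension.

**Contents.** 1. Introduction. 2. Deformation and Bott–Chern complex. 3. The $d$-lemma and its relevance. 4. Spectral proof of main results. 5. Deformation instability of $p$-Kähler structures.

## 1. Introduction

Kähler structures are stable under small deformations [KS60]. Rao–Wan–Zhao [RWZ19, Theorem 1.1] generalized this by showing that every $p$-Kähler form deforms with the complex structure, provided the central fiber satisfies the $(p,p+1)$-th mild $\partial\bar\partial$-lemma. We determine exactly when this conclusion holds.

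**Theorem 1.1.** *Let $X_t$ be a differentiable family of compact complex $n$-folds with $X_0$ $p$-Kähler, $1\le p\le n-1$. The following are equivalent.*

1. *Every $p$-Kähler form on $X_0$ extends to a smooth family of $p$-Kähler forms on $X_t$ for small $t$.*
2. *Every $p$-Kähler form on $X_0$ is the $L^2$-limit, as $t\to0$, of $d$-closed $(p,p)$-forms on $X_t$.*
3. *$\chi^{p,p}(X_t)=\chi^{p,p}(X_0)$ for small $t$.*

Here a *$p$-Kähler form* is a $d$-closed transverse $(p,p)$-form, and
$$\chi^{p,q}(X):=\sum_{k=0}^{p+q}(-1)^{p+q-k}\dim\mathbb H^k\big(X,\ \mathbb C\to\Omega^{<p}\oplus\overline{\Omega}^{<q}\big)=h^{p,q}_{BC}-h_A^{p-1,q-1}+\cdots,$$
where $\Omega^{<p}$ is the truncated holomorphic de Rham complex and $\mathbb C$ is placed in degree $0$.

These conditions can be guaranteed from the central fiber alone. We say that $X$ satisfies the *$(p,q)$-th $d$-lemma* if every $d$-exact form of type $(p+1,q)+(p,q+1)$ is the differential of a $(p,q)$-form.

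**Theorem 1.2.** *Let $X_0$ be a compact $p$-Kähler manifold satisfying one of the following:*

1. *the $(p,p)$-th $d$-lemma, or equivalently the surjectivity of $H^{2p}(X_0,\mathbb R)\to\mathbb H^{2p}(X_0,\Omega^{<p})$;*
2. *$H^{p-1,p+1}_{\bar\partial}(X_0)=0$.*

*Then the conditions of Theorem 1.1 hold for every differentiable family with central fiber $X_0$. In particular, all small deformations of $X_0$ are $p$-Kähler.*

Theorem 4.5 interpolates between these two hypotheses. For $p=n-1$, the $p$-Kähler forms are the $(n-1)$-th powers of balanced metrics, and the criterion becomes explicit. Let $w(X)$ be the dimension of the space of $d$-exact real $2$-forms of type $(2,0)+(0,2)$.

**Corollary 1.3.** *Let $X_0$ be balanced. All balanced metrics on $X_0$ extend to smooth families of balanced metrics on $X_t$ if and only if $w(X_t)=w(X_0)$ for small $t$. This always holds when $w(X_0)=0$.*

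Earlier hypotheses on the central fiber are the $\partial\bar\partial$-lemma [Wu06], its strong variant [AU17] and its mild variant [RWZ21, RWZ19]. Rao–Zhang [RZ22] carried the mild version over to foliations. Fu–Wu [FW26] prove openness of balanced hyperbolicity when $h^{2,0}_{BC}(X_0)=0$, a special case of $w(X_0)=0$. Hypotheses on the nearby fibers appear in [FY11] and, as the invariance of $h^{p,p}_{BC}$, in [AU17, RWZ21]. Necessary conditions for the existence of smooth curves of balanced or $p$-Kähler forms are given in [Sf21, LG]. For $p=1$, the surjectivity in Theorem 1.2 is Bingener's condition for Kähler spaces [Bi83].

In Section 3 we complete the chain
$$\partial\bar\partial\text{-lemma}\Longrightarrow(p,p+1)\text{-th mild }\partial\bar\partial\text{-lemma}\Longrightarrow(p,p)\text{-th }d\text{-lemma},$$
and show that the last implication is strict on $p$-Kähler $n$-folds whenever $n/2<p<n$. Example 3.6 is covered by Theorem 1.2, although the mild lemma fails there and $h^{p,p}_{BC}$ jumps.

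One might hope that no hypothesis is needed when $p$ is small compared with $n$, or when the Frölicher spectral sequence degenerates. Both hopes are false.

**Theorem 1.4.** *Let $2\le p\le n-1$, and assume that either $2p>n$, or $n$ is odd and $p$ is even. Then there is a differentiable family of compact complex $n$-folds such that $X_0$ is $p$-Kähler and no $X_t$ with $t\neq0$ is $p$-Kähler. If $n$ is odd and $p\le n-3$ is even, the Frölicher spectral sequence of every fiber can be taken to degenerate at $E_1$.*

Instability for $p>1$ was discovered by Alessandrini–Bassanelli [AB90], and the case $2p>n$ follows the pattern of their examples. We know of no earlier example with $2p\le n$.

Our examples in that range rest on Theorem 5.2: for $p<n$, the twistor space of a compact hyperkähler manifold is $p$-Kähler exactly when $p$ is even. This also disproves the Alessandrini–Bassanelli conjecture that $p$-Kähler manifolds are $(p+1)$-Kähler (see [AB91, LG]). We have not settled the remaining pairs $(n,p)$.

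**Question 1.5.** Is the $p$-Kähler property deformation open without any hypothesis when $2\le p\le n/2$ and either $n$ is even or $p$ is odd?

Our approach uses no power series. Closed $(p,q)$-forms are encoded as cocycles of a first-order elliptic complex. The small eigenspaces of its Laplacian reduce the extension problem to a single linear map of finite-dimensional spaces, whose rank is $\chi^{p,q}(X_0)-\chi^{p,q}(X_t)$. This works in every bidegree, and Theorem 4.1 sharpens [RWZ19, Theorem 1.6].

The complex is a resolution of the one studied by Schweitzer [Sc07]. Its cohomology has been applied to jumping phenomena by Lin–Ye [LY14] and to semicontinuity by Stelzig [St22]. The use of small eigenspaces goes back to [KS60].

Throughout, manifolds are compact and connected, and $t$ ranges over a small ball around $0$ in a Euclidean space. We write $A^k$ and $A^{i,j}$ for smooth complex forms, and set
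$$F^p=\bigoplus_{i\ge p}A^{i,j},\qquad\bar F^q=\bigoplus_{j\ge q}A^{i,j},\qquad K_{p,q}=F^p\cap\bar F^q.$$
These are subcomplexes of $(A^\bullet,d)$.

## 2. Deformation and Bott–Chern complex

### 2.1. Deformation theory and transverse forms

By Ehresmann's theorem we write $X_t=(M,J_t)$ with $J_t$ smooth in $t$. A real $(p,p)$-form is *transverse* if it restricts to a positive volume form on each complex $p$-plane. Equivalently, its product with each nonzero strongly positive $(n-p,n-p)$-form is positive. Compactness of the Grassmann bundle gives the following.

**Lemma 2.1.** *A smooth family of real $(p,p)$-forms on $X_t$ that is transverse at $t=0$ is transverse for small $t$. On a $p$-Kähler manifold, the $p$-Kähler forms span the space of closed $(p,p)$-forms over $\mathbb C$.*

Our analytic tool is due to Kodaira and Spencer.

**Proposition 2.2** ([KS60]; see [Ko86, §7.1]). *Let $\Delta_t$ be a smooth family of non-negative, formally self-adjoint, strongly elliptic operators on a smooth family of Hermitian bundles over $M$. Suppose that $\varepsilon>0$ is not an eigenvalue of $\Delta_0$. Then, for small $t$, the sum $S_t$ of the eigenspaces of $\Delta_t$ with eigenvalue less than $\varepsilon$ has constant dimension. The orthogonal projection $P_t$ onto $S_t$ takes smooth families of sections to smooth families.*

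In particular, $S_t$ has an orthonormal basis depending smoothly on $t$.

### 2.2. The Bott–Chern complex

The quotient $A/F^p$ computes $\mathbb H^\bullet(X,\Omega^{<p})$. Hence the hypercohomology in the definition of $\chi^{p,q}$ is the cohomology of
$$B^k_{p,q}=A^k\oplus(A/F^p)^{k-1}\oplus(A/\bar F^q)^{k-1},\qquad D(a,b,c)=(da,\ a-db,\ a-dc).$$
For $p,q\ge1$, one has $H^{p+q}(B_{p,q})=H^{p,q}_{BC}$ and $H^{p+q-1}(B_{p,q})=H_A^{p-1,q-1}$ by [Sc07].

This complex is elliptic. Indeed, its symbol at a real covector $\xi\ne0$ is $\pm\xi\wedge$ on each of the three summands. On $A/F^p$ the symbol complex has a finite filtration whose graded differential $\xi^{0,1}\wedge$ is exact, and similarly on $A/\bar F^q$.

We identify $A/F^p$ with $\bigoplus_{i<p}A^{i,j}$, and $A/\bar F^q$ with $\bigoplus_{j<q}A^{i,j}$. The formula $\iota(x)=(x,0,0)$ defines a chain map $\iota:K_{p,q}\to B_{p,q}$.

**Lemma 2.3.** *Let $m\ge p+q$. For $y=(a,b,c)\in B^m_{p,q}$ put $x(y)=a-d(b+c)$.*

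1. *One has $y=(x(y),0,0)+D(b+c,0,0)$. If $Dy=\iota(z)$, then $x(y)\in K^m_{p,q}$ and $dx(y)=z$.*
2. *The map $\iota$ induces an isomorphism $H^{m+1}(K_{p,q})\cong H^{m+1}(B_{p,q})$.*

*Proof.* Since $b$ and $c$ have degree $m-1\ge p+q-1$, we have $b\in\bar F^q$ and $c\in F^p$. Thus $D(b+c,0,0)=(d(b+c),b,c)$, which gives the identity in (1). It follows that
$$Dy=\big(dx(y),\ x(y)\bmod F^p,\ x(y)\bmod\bar F^q\big).$$
This proves the rest of (1) and the injectivity in (2). Surjectivity follows by applying (1) to cocycles of degree $m+1$. ∎

Note that $K_{p,q}^{p+q}=A^{p,q}$ and $K_{p,q}^{p+q+1}=A^{p+1,q}\oplus A^{p,q+1}$.

## 3. The $d$-lemma and its relevance

### 3.1. Equivalent forms and the mild $\partial\bar\partial$-lemma

**Proposition 3.1.** *Put $m=p+q$ and $H^m=H^m(X,\mathbb C)$. The following are equivalent.*

1. *$X$ satisfies the $(p,q)$-th $d$-lemma.*
2. *$H^{m+1}(K_{p,q})\to H^{m+1}$ is injective.*
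3. *$H^m\to H^m(A/F^p)\oplus H^m(A/\bar F^q)$ is surjective.*
4. *Both components of the map in (3) are surjective, and $F^pH^m+\bar F^qH^m=H^m$.*

*If $p=q$, they are also equivalent to the surjectivity of*
$$H^{2p}(X,\mathbb R)\longrightarrow\mathbb H^{2p}(X,\Omega^{<p}).\tag{3.1}$$

*Proof.* Condition (2) restates (1). By Lemma 2.3, the long exact sequence of the cone $B_{p,q}$ contains
$$H^m\to H^m(A/F^p)\oplus H^m(A/\bar F^q)\to H^{m+1}(K_{p,q})\to H^{m+1},\tag{3.2}$$
so (2) and (3) are equivalent. The two components of the map in (3) have kernels $F^pH^m$ and $\bar F^qH^m$, so (3) and (4) are equivalent by linear algebra. For $p=q$, the map in (3) is the complexification of (3.1). ∎

The two surjectivities in (4) hold whenever the Frölicher spectral sequence degenerates at $E_1$.

The *$(p,q)$-th mild $\partial\bar\partial$-lemma* of [RWZ19] asks that $\partial\xi$ be $\partial\bar\partial$-exact for every $\xi\in A^{p-1,q}$ with $\partial\bar\partial\xi=0$.

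**Proposition 3.2.** *The $(p,q+1)$-th and $(q,p+1)$-th mild $\partial\bar\partial$-lemmata together imply the $(p,q)$-th $d$-lemma.*

*Proof.* Let $d\gamma$ have type $(p+1,q)+(p,q+1)$. Then $\bar\partial\gamma^{p-1,q+1}=-\partial\gamma^{p-2,q+2}$, so $\partial\bar\partial\gamma^{p-1,q+1}=0$. The first hypothesis gives $\partial\gamma^{p-1,q+1}=\partial\bar\partial u$ with $u\in A^{p-1,q}$. After conjugation, the second gives $\bar\partial\gamma^{p+1,q-1}=\bar\partial\partial v$ with $v\in A^{p,q-1}$. Hence $d\gamma=d(\gamma^{p,q}-\partial u-\bar\partial v)$. ∎

**Proposition 3.3.** *For $p=n-1$, the cokernel of (3.1) has real dimension $w(X)$.*

*Proof.* The target is $A^{n-2,n}/(\operatorname{im}\partial+\operatorname{im}\bar\partial)=H_A^{n-2,n}$, so (3.1) is the Aeppli obstruction map of [FW26]. By the duality between Aeppli and Bott–Chern cohomology [Sc07], each real functional on the target is $a\mapsto\operatorname{Re}\int\sigma\wedge a$ for a unique closed $(2,0)$-form $\sigma$. By Poincaré duality, this functional kills the image of (3.1) exactly when $\operatorname{Re}\sigma$ is exact. Finally, a $(2,0)$-form with exact real part is closed, for reasons of type. ∎

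### 3.2. Examples

The manifolds below are nilmanifolds, given by an invariant $(1,0)$-coframe with structure constants in $\mathbb Z[i]$. The forms $\varphi^j$ are always closed, and each manifold is a principal holomorphic torus bundle over a complex torus.

On such manifolds, invariant forms compute Dolbeault cohomology [CFGU00]. By filtering and conjugating, they also compute the cohomology of $A$, $A/F^p$ and $A/\bar F^q$. The proof of Proposition 3.1 applies equally to invariant forms, so the $d$-lemma can be tested on them.

**Example 3.4** ($n/2<p\le n-2$). Put $c=n-p\ge2$ and $r=n-2c-1\ge0$. Take a coframe $\varphi^1,\dots,\varphi^{n-1},\theta$. Let $\omega_+$, $\omega_-$, $\omega_0$ be the sums of the forms $i\varphi^j\wedge\bar\varphi^j$ over $j\le c$, over $c<j\le2c$, and over $j>2c$, respectively. Set
$$d\theta=R:=\omega_+-\omega_-.$$

*The manifold is $p$-Kähler.* Let $\gamma=\sum_{a+b+l=p-1}\omega_+^a\omega_-^b\omega_0^l$. Since $p-r=c+1$,
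$$R\wedge\gamma=\sum_{l\le r}(\omega_+^{p-l}-\omega_-^{p-l})\,\omega_0^l=0.$$
Therefore $i\theta\wedge\bar\theta\wedge\gamma+(\omega_++\omega_-+\omega_0)^p$ is closed. It is diagonal with all diagonal coefficients positive, so it is transverse.

*The $(p,p)$-th $d$-lemma holds.* Let $\Lambda$ be the algebra generated by the $\varphi^j$ and $\bar\varphi^j$. The differential of an invariant $2p$-form is $Rb+(\bar\theta-\theta)Re$ with $b,e\in\Lambda$. Suppose it has type $(p+1,p)+(p,p+1)$. The terms containing $\theta$ and $\bar\theta$ together force $Re$ to have type $(p,p)$. So the form equals
$$d\big(\theta\wedge b^{p-1,p}+\bar\theta\wedge b^{p,p-1}+\theta\wedge\bar\theta\wedge e^{p-1,p-1}\big).$$

*The $(p,p+1)$-th mild lemma fails.* Take
$$e=\varphi^1\wedge\dots\wedge\varphi^{c-1}\wedge\bar\varphi^{c-1}\wedge\dots\wedge\bar\varphi^{2c-1}\wedge\omega_0^r,\qquad\xi=\theta\wedge\bar\theta\wedge e\in A^{p-1,p+1}.$$
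Then $Re\ne0$ and $R^2e=0$, so $\partial\bar\partial\xi=0$. The form $\partial\xi=-\theta\wedge Re$ pairs nontrivially with $\bar\theta\wedge e'$ for some monomial $e'\in\Lambda$. Since $\partial\bar\partial(\bar\theta\wedge e')=0$, Stokes' theorem shows that $\partial\xi$ is not $\partial\bar\partial$-exact.

**Example 3.5** ($p=n-1\ge2$). Take a coframe $\varphi^1,\dots,\varphi^{n-1},\theta$ with
$$d\theta=\varphi^1\wedge(\varphi^2+\bar\varphi^2).$$
The diagonal metric is balanced, because $d\theta$ is primitive on the base.

An exact real form of type $(2,0)+(0,2)$ is the real part of a holomorphic form. Hence it is invariant and equals $d(\mu\theta+\bar\mu\bar\theta)$ for some $\mu\in\mathbb C$. The $(1,1)$-part of this form vanishes only for $\mu=0$. Thus $w=0$, and the $(n-1,n-1)$-th $d$-lemma holds.

Now choose $\xi\in A^{n-2,n}$ with $\int\varphi^1\wedge\varphi^2\wedge\xi\ne0$. Then $\partial\bar\partial\xi=0$ and $\int\theta\wedge\partial\xi\neq0$, while $\partial\bar\partial\theta=0$. So the $(n-1,n)$-th mild lemma fails.

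**Example 3.6** (compare [RWZ19, Example 3.8]). Let $X_0$ have the coframe $\varphi^1,\varphi^2,\varphi^3,\theta^1,\theta^2$ with
$$d\theta^1=\varphi^1\wedge(\varphi^2+\bar\varphi^2),\qquad d\theta^2=\varphi^3\wedge\bar\varphi^1.$$
As in Example 3.5, $X_0$ is balanced, $w(X_0)=0$, and the $(4,5)$-th mild lemma fails.

Define $X_t$ for $|t|<1$ by replacing $\theta^2$ with $\theta^2+t\bar\theta^2$. The invariant $(1,1)$-forms make up a space of dimension $25$, in which $\operatorname{im}\partial+\operatorname{im}\bar\partial$ has dimension $4$. Its image under $\partial\bar\partial$ is spanned by
$$\varphi^{12\bar1\bar2},\quad\varphi^{13\bar1\bar3},\quad\bar t\,\varphi^{13\bar1\bar2},\quad t\,\varphi^{12\bar1\bar3},$$
where $\varphi^{12\bar1\bar2}=\varphi^1\wedge\varphi^2\wedge\bar\varphi^1\wedge\bar\varphi^2$, and so on. Invariant forms also compute Aeppli cohomology here [An13]. Hence $h^{4,4}_{BC}=h_A^{1,1}$ equals $19$ at $t=0$ and $17$ for $t\neq0$.

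## 4. Spectral proof of main results

We prove the following statement for arbitrary bidegree, and deduce the results on $p$-Kähler forms in Subsection 4.3.

**Theorem 4.1.** *Every closed $(p,q)$-form on $X_0$ extends to a smooth family of closed $(p,q)$-forms on $X_t$ if and only if $\chi^{p,q}(X_t)$ is constant for small $t$. This is the case when $X_0$ satisfies the $(p,q)$-th $d$-lemma, and then $X_t$ satisfies that lemma too for small $t$.*

### 4.1. Small eigenvalues and the obstruction

Choose a smooth family of Hermitian metrics, and let $\Delta_t=D_tD_t^*+D_t^*D_t$ on $B_{p,q}(X_t)$. Take $\varepsilon>0$ below all positive eigenvalues of $\Delta_0$, and let $S_t^\bullet$ and $P_t$ be given by Proposition 2.2.

The projection $P_t$ commutes with $D_t$ and $D_t^*$, and $S_t$ contains the harmonic space. So $(S_t^\bullet,D_t)$ is a finite-dimensional complex computing $H^\bullet(B_{p,q}(X_t))$. Its differential vanishes at $t=0$.

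Let $\delta_k(t)$ be the rank of $D_t:S_t^k\to S_t^{k+1}$. Then
$$\dim H^k(B_{p,q}(X_t))=\dim H^k(B_{p,q}(X_0))-\delta_k(t)-\delta_{k-1}(t).\tag{4.1}$$
Taking the alternating sum over $k\le p+q$ gives
$$\chi^{p,q}(X_0)-\chi^{p,q}(X_t)=\delta_{p+q}(t).\tag{4.2}$$
We call $B_{p,q}$ *unobstructed in degree $m$* if $\delta_m(t)=0$ for all small $t$.

**Proposition 4.2.** *For $m\ge p+q$, the following are equivalent.*

1. *$B_{p,q}$ is unobstructed in degree $m$.*
2. *Every closed $x\in K^m_{p,q}(X_0)$ extends to a smooth family of closed forms $x_t\in K^m_{p,q}(X_t)$.*
3. *Every closed $x\in K^m_{p,q}(X_0)$ is the $L^2$-limit, as $t\to0$, of closed forms $x_t\in K^m_{p,q}(X_t)$.*

*Proof.* Assume (1). Write the cocycle $\iota(x)$ as $h+D_0u$ with $h\in S_0^m$. Extend $h$ and $u$ to arbitrary smooth families $h_t$ and $u_t$, and set
$$y_t=P_th_t+D_tu_t.$$
By (1), this is a smooth family of cocycles, and $y_0=\iota(x)$. By Lemma 2.3, $x_t:=x(y_t)$ is a closed form in $K^m_{p,q}(X_t)$. It is smooth in $t$ and equals $x$ at $t=0$. This proves (2), which clearly implies (3).

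Assume (3). By Lemma 2.3, there are closed forms $x^1,\dots,x^N\in K^m_{p,q}(X_0)$ such that the $P_0\iota(x^i)$ are a basis of $S_0^m$. Approximate them by $x_t^i$ as in (3). The elements $P_t\iota(x_t^i)$ are cocycles. Their coordinates in a smooth orthonormal basis of $S_t^m$ converge to those of $P_0\iota(x^i)$. They therefore form a basis of $S_t^m$ for small $t$, which gives (1). ∎

### 4.2. Vanishing of the obstruction

**Lemma 4.3.** *Let $0\le r\le p$, $0\le s\le q$ and $m\ge p+q$. Suppose that $B_{r,s}$ is unobstructed in degree $m$, and that*
$$H^{m+1}(K_{p,q})\to H^{m+1}(K_{r,s})\tag{4.3}$$
*is injective on $X_0$. Then $B_{p,q}$ is unobstructed in degree $m$, and (4.3) is injective on $X_t$ for small $t$.*

*Proof.* Write $\tilde S_t$ and $\tilde P_t$ for the objects attached to $B_{r,s}$. Composing the natural projection $B_{p,q}\to B_{r,s}$ with $\tilde P_t$ gives a chain map $\rho_t:S_t^\bullet\to\tilde S_t^\bullet$, smooth in $t$.

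By Lemma 2.3, $\rho_0$ is identified with (4.3) in degree $m+1$. Hence $\rho_t$ is injective on $S_t^{m+1}$ for small $t$. On $S_t^m$ we have $\rho_tD_t=D_t\rho_t=0$, so $D_tS_t^m=0$.

For both complexes, the cohomology in degree $m+1$ is now the space of cocycles in the small eigenspace. Thus (4.3) on $X_t$ is a restriction of $\rho_t$, and is injective. ∎

*Proof of Theorem 4.1.* The equivalence follows from (4.2) and Proposition 4.2. The complex $B_{0,0}=K_{0,0}$ is the de Rham complex. It is unobstructed by Proposition 4.2, since closed forms extend as constant families. Now apply Proposition 3.1 and Lemma 4.3 with $r=s=0$. ∎

A second source of unobstructed complexes is Griffiths transversality at the level of forms. By the Leibniz rule, the derivative of a family of $(i,j)$-forms on $X_t$ has components only of types $(i,j)$ and $(i\pm1,j\mp1)$.

**Lemma 4.4.** *If $s\ge1$, $m\ge2s$ and $H_{\bar\partial}^{s-1,m-s+1}(X_0)=0$, then $B_{s,s}$ is unobstructed in degree $m$.*

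*Proof.* We verify Proposition 4.2(3) for a closed form $x_0\in K^m_{s,s}(X_0)$, which we may assume real.

For small $t$, the $\bar\partial$-Laplacian on $(s-1,m-s+1)$-forms is invertible. Its inverse $G$ is continuous in $t$ as an operator of order $-2$ on each Sobolev space. Fix such a $t$ and work on the fibers $X_{\tau t}$, $0\le\tau\le1$. A prime denotes $d/d\tau$.

Let $\Pi$ be the bundle projection onto $K_{s,s}$ along the other types. It is real, and $\Pi^2=\Pi$ gives $\Pi\Pi'\Pi=0$. Consider the following equation for real $m$-forms, with initial value $x_0$:
$$x'=\Pi'x+\partial\gamma+\bar\partial\bar\gamma,\qquad\text{where}\quad\xi=(\Pi'x)^{s-1,m-s+1},\quad\gamma=\bar\partial^*G\xi.\tag{4.4}$$
The right-hand side is a real-linear operator in $x$, bounded on every Sobolev space with norm $O(|t|)$. So (4.4) has a solution on $[0,1]$ consisting of smooth forms, and $x(1)\to x_0$ as $t\to0$.

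*The solution stays in $K_{s,s}$.* The forms $\partial\gamma$ and $\bar\partial\bar\gamma$ lie in $K_{s,s}$, because $m\ge2s$. Hence $y=(1-\Pi)x$ satisfies $y'=-\Pi\Pi'x=-\Pi\Pi'y$. Since $y(0)=0$, we get $y=0$.

*The solution stays closed.* By transversality, $\Pi'x=(1-\Pi)x'=\xi+\bar\xi$. So (4.4) becomes
$$x'=d(\gamma+\bar\gamma)+e+\bar e,\qquad e:=\xi-\bar\partial\gamma=G\bar\partial^*\bar\partial\xi.$$
Put $\eta=dx\in K_{s,s}^{m+1}$. Comparing the components of type $(s-1,m-s+2)$ in $dx'=\eta'$ gives
$$\bar\partial\xi=(\Pi'\eta)^{s-1,m-s+2}.$$
Since $\eta'=d(e+\bar e)$ and $dG\bar\partial^*$ has order $0$, we obtain $\|\eta'\|_{L^2}\le C\|\eta\|_{L^2}$. As $\eta(0)=0$, Gronwall's inequality gives $\eta=0$. ∎

**Theorem 4.5.** *Let $X_0$ be $p$-Kähler. Suppose that for some $0\le s\le p$, on $X_0$,*
$$H_{\bar\partial}^{s-1,2p-s+1}=0\qquad\text{and}\qquad dK_{s,s}^{2p}\cap(A^{p+1,p}\oplus A^{p,p+1})=dA^{p,p}.$$
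*Then, along any differentiable family, every $p$-Kähler form on $X_0$ extends to a smooth family of $p$-Kähler forms.*

*Proof.* The complex $B_{s,s}$ is unobstructed in degree $2p$. This is Lemma 4.4 when $s\ge1$, and was noted above when $s=0$. The second hypothesis says that $H^{2p+1}(K_{p,p})\to H^{2p+1}(K_{s,s})$ is injective. By Lemma 4.3 and Proposition 4.2, a $p$-Kähler form extends to a smooth family of closed $(p,p)$-forms. Their real parts are transverse for small $t$ by Lemma 2.1. ∎

### 4.3. Application to $p$-Kähler structures

*Proof of Theorems 1.1 and 1.2.* In Theorem 1.1, clearly (1) implies (2). If (2) holds, then every closed $(p,p)$-form on $X_0$ is such a limit, by Lemma 2.1. Proposition 4.2 and (4.2) then give (3). If (3) holds, extend a $p$-Kähler form by Theorem 4.1, take real parts, and apply Lemma 2.1 to get (1).

Theorem 1.2 consists of the cases $s=0$ and $s=p$ of Theorem 4.5, together with Proposition 3.1. ∎

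*Proof of Corollary 1.3.* Let $p=q=n-1$. By Lemma 2.3, $H^{2n}(B_{p,p})=\mathbb C$ and the higher groups vanish. The group $H^{2n-1}(B_{p,p})$ surjects onto $H^{2n-1}(X,\mathbb C)$, because $K^{2n-1}_{p,p}=A^{2n-1}$. Its kernel has dimension $w(X)$, by (3.2) and Proposition 3.3.

The Euler characteristic of $B_{p,p}(X_t)$ is constant by (4.1). Hence $\chi^{p,p}(X_t)-w(X_t)$ is constant, and Theorems 1.1 and 1.2 apply. ∎

**Remark 4.6.** By (4.1), the invariance of $h^{p,q}_{BC}(X_t)$ amounts to $\delta_{p+q}=\delta_{p+q-1}=0$. Only the first of these is needed for extension. Thus Theorem 1.1 also contains the Bott–Chern criterion of [RWZ21], quoted as [RWZ19, Theorem 3.7].

The same formula shows that $h^{p,q}_{BC}(X_t)$ is invariant if $X_0$ satisfies the $(p,q)$-th $d$-lemma and $h_A^{p-1,q-1}(X_t)$ is invariant. This strengthens [RWZ19, Theorem 5.1].

## 5. Deformation instability of $p$-Kähler structures

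This section proves Theorem 1.4. The two constructions also show that neither half of condition (4) in Proposition 3.1 suffices for stability.

### 5.1. The range $2p>n$

Put $c=n-p\ge1$ and $r=n-2c-1\ge0$. Let $\omega_I,\omega_J,\omega_K$ be the standard Kähler forms of the quaternionic vector space $\mathbb R^{4c}$. Over a torus quotient of $U=\mathbb R^{4c}\oplus\mathbb C^r$, take a principal $2$-torus bundle with real connection forms $\alpha,\beta$ satisfying $d\alpha=\omega_J$ and $d\beta=\omega_K$.

For $|t|<\pi/2$, give $\mathbb R^{4c}$ the complex structure $\cos t\,I+\sin t\,J$. It has the Kähler form $\omega_t$ and the $(2,0)$-form $\sigma_t$ given by
$$\omega_t=\cos t\,\omega_I+\sin t\,\omega_J,\qquad\sigma_t=-\sin t\,\omega_I+\cos t\,\omega_J+i\omega_K.$$
Declare $\theta_t=\alpha+i\cos t\,\beta$ to be of type $(1,0)$. The form $d\theta_t=\sin t\,\omega_t+\cos t\,\sigma_t$ has no $(0,2)$-part, so this defines a family of complex $n$-folds $X_t$. The fiber $X_0$ is the product of a torus with a generalized Iwasawa manifold of [AB91].

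**Proposition 5.1.** *$X_t$ is $p$-Kähler if and only if $t=0$.*

*Proof.* If $\Omega$ is a $p$-Kähler form on $X_t$, then
$$0=\int\Omega\wedge d(\alpha\wedge\omega_t^{c-1})=\sin t\int\Omega\wedge\omega_t^c.$$
The last integral is positive, so $t=0$.

Now let $t=0$. We use the fact that a $c$-dimensional subspace $Q$ of a symplectic space of dimension $2c$ has a Lagrangian complement. To see this, write $Q=Q_0\oplus Q_1$ with $Q_0$ the radical of $Q$. The ambient space is $(Q_0\oplus Q_0')\perp Q_1\perp Q_2$, with $Q_0'$ isotropic and $\dim Q_2=\dim Q_1$. Then take the sum of $Q_0'$ and the graph of an anti-symplectic isomorphism $Q_2\to Q_1$.

Let $P\subset U$ be a complex $(p-1)$-plane. It has codimension $c$, and its image in the symplectic space $U/\mathbb C^r$ has dimension at least $c$. By the fact above, $P+L=U$ for some $\sigma_0$-isotropic subspace $L$. So $P$ has an isotropic complement $C\subset L$.

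A decomposable $(p-1,0)$-form $\tau$ with kernel $C$ satisfies $\sigma_0\wedge\tau=0$ and $\tau|_P\ne0$. By compactness of the Grassmannian, some finite sum $\gamma=\sum i^{(p-1)^2}\tau\wedge\bar\tau$ of such terms is transverse on $U$.

If $\omega$ is a flat Kähler form on $U$, then $i\theta_0\wedge\bar\theta_0\wedge\gamma+\omega^p$ is closed. Both summands are non-negative on complex $p$-planes. The first is positive on planes containing the fiber direction, and the second is positive on all other planes. ∎

The complex of invariant forms on $X_0$ is the tensor product of its holomorphic and antiholomorphic parts. So $H^{2p}(X_0,\mathbb C)$ is spanned by classes of pure type, and $F^pH^{2p}+\bar F^pH^{2p}=H^{2p}$.

### 5.2. Twistor spaces

Let $Y$ be a compact hyperkähler manifold of complex dimension $2k$, with its sphere of complex structures $L=x_1I+x_2J+x_3K$. The twistor space is $Z=Y\times\mathbb P^1$, with the complex structure $L\oplus J_{\mathbb P^1}$ at the point $(y,L)$. Kaledin–Verbitsky [KV98] proved that $Z$ is balanced, which is the case $p=2k$ below.

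**Theorem 5.2.** *For $1\le p\le2k$, the twistor space $Z$ is $p$-Kähler if and only if $p$ is even. In particular, for $k\ge2$ it is $2$-Kähler but not $3$-Kähler.*

*Proof.* Regard $\omega_L=x_1\omega_I+x_2\omega_J+x_3\omega_K$ as a $(1,1)$-form on $Z$. The Kraines form $\Theta=\omega_I^2+\omega_J^2+\omega_K^2$ is closed, and is unchanged by rotations of the triple $(I,J,K)$. Hence, at each point of $Z$,
$$\Theta=\omega_L^2+\sigma_L\wedge\bar\sigma_L$$
with $\sigma_L$ of type $(2,0)$. So $\Theta$ has type $(2,2)$ on $Z$.

For $p=2j$, set
$$\Omega=\Theta^j+\omega_{FS}\wedge\omega_L^{p-1},$$
where $\omega_{FS}$ is the Fubini–Study form of $\mathbb P^1$. Every term of $d\omega_L$ contains some $dx_a$, so $\omega_{FS}\wedge d\omega_L=0$ and $\Omega$ is closed.

Each form $\omega_L^{p-2a}\wedge\sigma_L^a\wedge\bar\sigma_L^a$ is non-negative on complex $p$-planes. On such a plane we therefore have
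$$\Omega\ \ge\ \omega_L^p+\omega_{FS}\wedge\omega_L^{p-1}\ \ge\ \tfrac1p(\omega_L+\omega_{FS})^p\ >\ 0.$$

Conversely, let $\Omega$ be a $p$-Kähler form on $Z$. The class $b\in H^{2p}(Y,\mathbb R)$ of its restriction to $Y\times\{L\}$ does not depend on $L$. All $L$ induce the same orientation, and transversality gives $\int_Yb\wedge\omega_L^{2k-p}>0$ for every $L$. Since $\omega_{-L}=-\omega_L$, the integer $p$ must be even. ∎

We now deform the twistor space of a flat torus, within the class of torus families over $\mathbb P^1$ considered by Blanchard [Bl56]. Let $T=\mathbb C^{2k}/\mathbb Z[i]^{2k}$, with coordinates $z_j,w_j$ for $1\le j\le k$. For $\lambda\in\mathbb C\setminus(-\infty,0]$, let $Z_\lambda$ be $T\times\mathbb P^1$ with the $(1,0)$-forms
$$d\zeta,\qquad dz_j+\zeta\,d\bar w_j,\qquad dw_j-\lambda\zeta\,d\bar z_j.$$

These forms and their conjugates are independent, because $1+\lambda|\zeta|^2\ne0$. After dividing the last $2k$ forms by $\zeta$, the structure extends over $\zeta=\infty$. The functions $\zeta$, $z_j+\zeta\bar w_j$ and $w_j-\lambda\zeta\bar z_j$ are local holomorphic coordinates, so the $Z_\lambda$ form a holomorphic family of dimension $n=2k+1$.

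**Theorem 5.3.** *For $1\le p\le2k-1$, the manifold $Z_\lambda$ is $p$-Kähler if and only if $p$ is even and $\lambda$ is real.*

*Proof.* For $\lambda>0$, substitute $w=\sqrt\lambda\,w'$ and $\zeta'=\sqrt\lambda\,\zeta$. This identifies $Z_\lambda$ with the twistor space of a flat hyperkähler torus, and Theorem 5.2 applies.

Now suppose that $Z_\lambda$ has a $p$-Kähler form, for an arbitrary $\lambda$. Restrict it to the fiber $T_\zeta$ and average over translations. We obtain a constant transverse $(p,p)$-form $\beta$ on $T_\zeta$. Its de Rham class does not depend on $\zeta$, so neither does $\beta$.

Let $\Lambda^\bullet$ be the algebra of constant complex forms on $T$. Let $N$ be its derivation of degree $0$ given by
$$N\,dz_j=d\bar w_j,\qquad N\,dw_j=-\lambda\,d\bar z_j,\qquad N\,d\bar z_j=N\,d\bar w_j=0.$$
The automorphism $e^{\zeta N}$ carries the Hodge filtration $F_0^\bullet$ of $T_0$ to that of $T_\zeta$. Hence $e^{-\zeta N}\beta\in F_0^p$ for all $\zeta\in\mathbb C$, which gives $N\beta\in F_0^p$. But $N\beta$ has type $(p-1,p+1)$ on $T_0$, so $N\beta=0$.

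Since $\beta$ is real, also $\bar N\beta=0$. Thus the derivation $H=[N,\bar N]$ kills $\beta$. One computes
$$H\,dz_j=\bar\lambda\,dz_j,\quad H\,dw_j=\lambda\,dw_j,\quad H\,d\bar z_j=-\lambda\,d\bar z_j,\quad H\,d\bar w_j=-\bar\lambda\,d\bar w_j,$$
so $H$ is diagonal in the monomial basis.

Put $a=\min(p,k)$ and $b=p-a$. Then $b<a$, because $1\le p<2k$. By transversality on a coordinate plane, the monomial
$$\prod_{j\le a}dz_j\wedge d\bar z_j\ \wedge\ \prod_{j\le b}dw_j\wedge d\bar w_j$$
occurs in $\beta$ with nonzero coefficient. Its eigenvalue $(b-a)(\lambda-\bar\lambda)$ must vanish, so $\lambda$ is real. ∎

**Proposition 5.4.** *The Frölicher spectral sequence of $Z_\lambda$ degenerates at $E_1$.*

*Proof.* Let $f:Z_\lambda\to\mathbb P^1$ be the projection, and let $E^{a,b}=R^bf_*\Omega^a_f$ be the Hodge bundles. Consider the exact sequences
$$0\to f^*\mathcal O(-2)\otimes\Omega_f^{a-1}\to\Omega^a_{Z_\lambda}\to\Omega_f^a\to0.$$
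Their connecting maps $\kappa:E^{a,b}\to E^{a-1,b+1}(-2)$ are cup products with the Kodaira–Spencer class. By Griffiths' theorem they are, up to sign, the graded pieces of the Gauss–Manin connection (see [Vo02, Chapter 10]).

By the Leray spectral sequence, the sum of the Hodge numbers of $Z_\lambda$ is at most the total dimension of $H^\bullet(\mathbb P^1,\ker\kappa\oplus\operatorname{coker}\kappa)$.

The ordered pairs $(dz_j,d\bar w_j)$ and $(dw_j,-\lambda\,d\bar z_j)$ identify $\Lambda^1$ with $\mathbb C^2\otimes\mathbb C^{2k}$, and $F^1$ with $\mathcal O(-1)\otimes\mathbb C^{2k}$. So the Hodge filtration of each $\Lambda^m$ is a filtration by $SL_2(\mathbb C)$-weights. It therefore splits along any decomposition of $\Lambda^m$ into irreducible representations.

A summand $\operatorname{Sym}^l\mathbb C^2$ has graded pieces $\mathcal O(-l),\mathcal O(-l+2),\dots,\mathcal O(l)$. On them $\kappa$ is induced by the lowering operator, so $\kappa:\mathcal O(i)\to\mathcal O(i+2)\otimes\mathcal O(-2)$ is an isomorphism for $i<l$. This summand thus contributes $\mathcal O(l)$ to the kernel and $\mathcal O(-l-2)$ to the cokernel. Each of these has total cohomology of dimension $l+1$.

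The sum of the Hodge numbers is therefore at most $2\dim\Lambda^\bullet$. This is the sum of the Betti numbers of $T\times\mathbb P^1$, which forces degeneration. ∎

*Proof of Theorem 1.4.* If $2p>n$, use Proposition 5.1. If $n=2k+1$ and $p\le n-3$ is even, take $X_t=Z_{1+it}$ with $t$ real, and apply Theorem 5.3 and Proposition 5.4. ∎
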